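# A sharp Dobrushin theorem for quantum locally compact metric spaces, without topographies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latrémolière characterized when the Monge–Kantorovich metric of a non-unital C\*-algebra induces the weak\* topology on the sets of states that are tame for an auxiliary abelian subalgebra, called a topography. For seminorms given by derivations and a concentrated base state, we remove the topography, weaken the compactness hypothesis, and determine all sets of states of finite first moment on which the two topologies agree. Metric convergence is exactly weak\* convergence plus convergence of the distance to the base state. This follows from an asymptotic Pythagorean inequality with optimal constant 1/2. The result applies to spaces that admit no regular topography.

## 1. Introduction

Let $A$ be a C\*-algebra, $\tilde A$ its unitization ($\tilde A=A$ if $A$ is unital), and $S(A)\subseteq S(\tilde A)$ its state space. A *Lipschitz pair* $(A,L)$ consists of $A$ and a seminorm $L$ on a dense subspace of $\tilde A_{sa}$, with kernel $\mathbb R1$. For $N\ge1$ put
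$$\mathrm{mk}(\varphi,\psi)=\sup_{L(a)\le1}|\varphi(a)-\psi(a)|,\qquad \mathrm{bl}_N(\varphi,\psi)=\sup_{L(a)\le1,\ \|a\|\le N}|\varphi(a)-\psi(a)|.$$
Write $\mathrm{bl}=\mathrm{bl}_1$ and $B=\{a: L(a)\le 1,\ \|a\|\le1\}$. Our compactness condition concerns only this bounded ball:

**(C)** For every $x\in A$, the set $x^*Bx$ is totally bounded.

### Previous results

For probability measures of finite first moment on a complete separable metric space, Dobrushin [D] showed that the Wasserstein metric induces the weak topology on sets with uniformly integrable first moment. In fact, Wasserstein convergence is equivalent to weak convergence plus convergence of first moments [V, Theorem 6.9]. Bellissard, Marcolli and Reihani [BMR, §1.1] asked for an extension of Dobrushin's theorem to spectral triples.

For separable $A$, Latrémolière [L07] proved that bl induces the weak\* topology on $S(A)$ if and only if $hBh$ is totally bounded for a strictly positive $h$. This condition is equivalent to (C).

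The strongest general result on mk that I know is the main theorem of [L13]. A *topography* is an abelian C\*-subalgebra $\mathfrak M\subseteq A$ containing an approximate unit of $A$. A compact subset $K$ of its spectrum gives a projection $\chi_K\in A^{**}$ and a set $S(A|K)=\{\varphi:\varphi(\chi_K)=1\}$ of *local* states. The topography is *regular* if each $S(A|K)$ has finite mk-diameter. Put $\mathfrak L(\nu)=\{a:L(a)\le1,\ \nu(a)=0\}$. A set $\mathscr K\subseteq S(A)$ is *tame* if, for some local state $\nu$,
$$\lim_K\ \sup\{|\varphi(a-\chi_Ka\chi_K)|:a\in\mathfrak L(\nu),\ \varphi\in\mathscr K\}=0 .$$
The triple $(A,L,\mathfrak M)$ is a *quantum locally compact metric space* (QLCMS) if it is regular and mk induces the weak\* topology on every tame set.

> **Theorem [L13, Theorem 3.9].** $(A,L,\mathfrak M)$ is a QLCMS if and only if $\chi_K\mathfrak L(\nu)\chi_K$ is totally bounded for every compact $K$ and for one, equivalently every, local state $\nu$.

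This theorem needs a regular topography and local compactness of the unbounded Lipschitz ball. It gives only a sufficient condition for mk-convergence. It is the foundation of [L14] and [H]. The recent framework [L25] is instead based on bl.

### New results

Call $L$ **differential** if $L(a)=\|\delta(a)\|$ for a closable \*-derivation $\delta:\mathcal A\to\mathcal B(H)$. Here $\mathcal A\subseteq\tilde A$ is a dense unital \*-subalgebra, and $H$ carries a unital representation of $\tilde A$. The main case is $\delta=i[D,\cdot]$ with $D$ self-adjoint, which covers spectral triples. Taking direct sums, one also gets the Lipschitz constant of a metric space and the seminorms of group actions with length functions (compare [R]).

Fix a base state $\mu$. Call it **concentrated** if there are real numbers $c(a)$ such that the spectral distributions in $\mu$ of the elements $a-c(a)$, $L(a)\le1$, form a tight family on $\mathbb R$. Characters are concentrated. By Chebyshev's inequality, so is any state in which the elements with $L(a)\le1$ have bounded variance. Section 4 gives a further criterion and treats the Moyal plane.

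Define the first moment, its truncations, and the Wasserstein space by
$$m(\varphi)=\mathrm{mk}(\varphi,\mu),\qquad m_N(\varphi)=\mathrm{bl}_N(\varphi,\mu),\qquad P_\mu=\{\varphi\in S(A):m(\varphi)<\infty\}.$$
Then $m_N\uparrow m$. Call $\mathscr K\subseteq P_\mu$ a **Dobrushin set** if this convergence is uniform on $\mathscr K$. On a proper metric space with base point $o$, we have $(m-m_N)(\varphi)=\int(d(o,x)-2N)_+\,d\varphi$, so this is Dobrushin's condition.

*In Theorems A–C, $L$ is differential and $\mu$ is concentrated.*

**Theorem A.** If $(\varphi_i)$ is a net in $P_\mu$, $\varphi\in P_\mu$ and $\mathrm{bl}(\varphi_i,\varphi)\to0$, then
$$\liminf_i\Big(m(\varphi_i)^2-\tfrac12\,\mathrm{mk}(\varphi_i,\varphi)^2\Big)\ \ge\ m(\varphi)^2 .$$

**Theorem B.** Assume (C).

(a) In $P_\mu$, we have $\mathrm{mk}(\varphi_i,\varphi)\to0$ if and only if $\varphi_i\to\varphi$ weak\* and $m(\varphi_i)\to m(\varphi)$.

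(b) The metric mk induces the weak\* topology on $\mathscr K\subseteq P_\mu$ if and only if $m|_{\mathscr K}$ is weak\* continuous. This holds for every Dobrushin set.

(c) The mk-compact subsets of $P_\mu$ are exactly the weak\* compact Dobrushin sets.

Say that $\mathscr K\subseteq S(A)$ is *approximable* by a class of sets if, for every $\varepsilon>0$, it lies in the norm $\varepsilon$-neighbourhood of a member of the class. In the spirit of [L14, L25], call $(A,L)$ *proper* if $A$ is separable and has an approximate unit of positive contractions $e_k$ with $L(e_k)\to0$.

**Theorem C.** (i) Let $\mathfrak M$ be a topography for which $\mu$ is local. The following are equivalent.

1. $(A,L,\mathfrak M)$ is a QLCMS.
2. (C) holds, and $m$ is finite and weak\* continuous on each $S(A|K)$.
3. Every tame set is a Dobrushin set, and mk induces the weak\* topology on every Dobrushin set.

(ii) Let $(A,L)$ be proper, with no topography given. The following are equivalent.

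1. (C) holds and $P_\mu$ is weak\* dense in $S(A)$.
2. Every weak\* compact set of states is approximable by mk-bounded subsets of $P_\mu$, and mk induces the weak\* topology on every Dobrushin set.
3. Every weak\* compact set of states is approximable by mk-compact subsets of $P_\mu$.

**Theorem D.** (a) The constant $\frac12$ in Theorem A is optimal.

(b) There is a proper differential pair with a concentrated state that satisfies the conditions of Theorem C(ii) and has no regular topography.

(c) Theorem B fails, even for a QLCMS with $\mu$ local, if "differential" is weakened to "lower semicontinuous and Leibniz", or if concentration is dropped.

The theorem of [L13] does not assume our two standing hypotheses. By Theorem D(c), the stronger conclusion is false without either of them. Under them, Theorem B has a strictly weaker compactness assumption than [L13], and it replaces the tame sets by the largest possible class.

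## 2. Preliminaries

If $\psi$ is a state and $0\le p\le1$, then $b-pbp=(1-p)b+pb(1-p)$, and Cauchy–Schwarz gives
$$|\psi(b-pbp)|\le2\|b\|\,\psi(1-p)^{1/2}.\tag{1}$$

The set of $x\in A$ for which $x^*Bx$ is totally bounded is closed and stable under right multiplication. So it suffices to check (C) on an approximate unit, or on one strictly positive element. Since $B\subseteq 2(B\cap A)+[-1,1]$, it makes no difference whether [L07] is stated for $B$ or for $B\cap A$.

Because $L$ has dense domain, convergence in bl, and hence in mk, implies weak\* convergence. Both metrics are weak\* lower semicontinuous.

**Lemma 1.** Let $(A,L)$ be any Lipschitz pair.

(a) Under (C), each $\mathrm{bl}_N$ induces the weak\* topology on $S(A)$.

(b) If $(A,L,\mathfrak M)$ is a QLCMS and $\mu$ is local, then (C) holds and every tame set is a Dobrushin set.

*Proof.* (a) Let $\varphi_i\to\varphi$ weak\*. Choose a positive contraction $e\in A$ with $\varphi(1-e)<\varepsilon^2$. The same bound holds eventually for $\varphi_i$. Convergence is uniform on the totally bounded set $eBe$, so (1) gives $\limsup\mathrm{bl}(\varphi_i,\varphi)\le4\varepsilon$. Finally, $\mathrm{bl}\le\mathrm{bl}_N\le N\,\mathrm{bl}$.

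(b) We have $B\subseteq\mathfrak L(\mu)+[-1,1]$. By the theorem of [L13], $fBf$ is totally bounded for every compactly supported $f\in\mathfrak M_+$. These $f$ include an approximate unit, so (C) holds.

Let $\mathscr K$ be tame with respect to $\nu$. Then so is $\mathscr K'=\mathscr K\cup\{\mu\}$. Choose $K$ with $|\varphi(a-\chi_Ka\chi_K)|\le\varepsilon$ for all $\varphi\in\mathscr K'$ and $a\in\mathfrak L(\nu)$. Choose a finite $F\subseteq\mathfrak L(\nu)$ such that $\chi_KF\chi_K$ is $\varepsilon$-dense in $\chi_K\mathfrak L(\nu)\chi_K$. For each $a\in\mathfrak L(\nu)$ there is then $f\in F$ with $|\varphi(a-f)|\le3\varepsilon$ on $\mathscr K'$. Hence $m\le m_N+6\varepsilon$ on $\mathscr K$ whenever $N\ge\max_{F}\|f\|$. ∎

Now let $L$ be differential. We may assume that $\delta$ is closed. Indeed, after closing $\delta$, each self-adjoint element of the domain is a graph-norm limit of old ones, so none of the metrics or conditions above changes. Then $\mathcal A$ is a Banach algebra in the graph norm. We suppress the representation from the notation.

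For $a=a^*\in\mathcal A$, the power series gives
$$\delta(e^{ita})=i\int_0^te^{isa}\delta(a)e^{i(t-s)a}\,ds,\qquad\text{so}\qquad\|\delta(e^{ita})\|\le|t|L(a).\tag{2}$$
By Fourier inversion, $f(a)\in\mathcal A$ for every $f$ smooth near the spectrum of $a$. For $r>0$ define
$$v_r=(1-ia/r)^{-1}=p_r+iq_r,\qquad p_r=\frac{r^2}{r^2+a^2},\qquad q_r=\frac{ra}{r^2+a^2},\qquad \tau_r=rq_r=ap_r .$$
These depend continuously on $r$ in the graph norm. The element $\tau_r$ is a truncation of $a$, with $\|\tau_r\|\le r/2$.

Put $Y=\delta(a)$. From $\delta(v_r)=(i/r)v_rYv_r$ and $\|v_r\|\le1$ we get
$$L(p_r)\le L(a)/r,\qquad \delta(\tau_r)=\tfrac12(v_rYv_r+v_r^*Yv_r^*)=p_rYp_r-q_rYq_r.\tag{3}$$

The next estimate is dual in spirit to those behind the Kadec–Klee property of the trace class [Ar, Le].

**Lemma 2.** For $X,Y,p\in\mathcal B(H)$ with $0\le p\le1$,
$$\|pXp+Y-pYp\|^2\le\|X\|^2+2\|Y\|^2 .$$

*Proof.* Let $T=pXp+Y-pYp$, and suppose first that $p$ is a projection. Then $T(1-p)=Y(1-p)$, and $Tp=pXp+(1-p)Yp$ is a sum of two operators with orthogonal ranges. Therefore
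$$\|TT^*\|\le\|Tp\|^2+\|T(1-p)\|^2\le\|X\|^2+2\|Y\|^2 .$$

In general, define an isometry $V:H\to H\oplus H$ by $V\xi=(p^{1/2}\xi,(1-p)^{1/2}\xi)$. Let $P$ be the projection onto the first summand, so that $V^*PV=p$. Apply the projection case to $VXV^*$, $VYV^*$ and $P$, and compress by $V$. ∎

## 3. Proof of Theorem A

Put $\omega=\varphi-\mu$ and $d=m(\varphi)$. Let $\mathcal C=\{a-c(a):L(a)\le1\}$ be the centred family given by concentration. Below, $p_r,q_r,v_r,\tau_r$ are formed from an element $a\in\mathcal C$.

Tightness gives $\sup_{a\in\mathcal C}\mu(1-p_r)\to0$ as $r\to\infty$. By (3), $\varphi(1-p_r)\le\mu(1-p_r)+d/r$. Hence (1) shows that, for each $b\in\mathcal A_{sa}$,
$$\lim_{r\to\infty}\ \sup_{a\in\mathcal C}|\omega(p_rbp_r)-\omega(b)|=0.\tag{4}$$
The Leibniz rule and (3) also give
$$\|\delta(p_rbp_r)-p_r\delta(b)p_r\|\le2\|b\|/r.\tag{5}$$

**Step 1: a finite first moment forces uniformly small tails.** We claim that
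$$\gamma:=\limsup_{R\to\infty}\ \sup_{a\in\mathcal C}|\omega(a-\tau_R)|=0.\tag{6}$$

Fix $t>0$ and $b$ with $L(b)\le1$. For $a\in\mathcal C$ put $g=a-\tau_R$, $Z=\delta(g)$ and $p=p_{\sqrt R}$. By (3), $\|Z\|\le2$.

Since $1-v_R=-i(a/R)v_R$ and $\|pa\|\le\sqrt R/2$, we have $\|p-pv_R\|\le1/(2\sqrt R)$. The same holds for $v_R^*$. The first formula for $\delta(\tau_R)$ in (3) therefore gives $\|pZp\|\le R^{-1/2}$.

Apply Lemma 2 to $\delta(b)$ and $\pm tZ$, and use (5). This yields
$$L(pbp\pm tg)\le\sqrt{1+8t^2}+(t+2\|b\|)R^{-1/2}.$$
Consequently
$$\omega(pbp)+t|\omega(g)|\le d\left(\sqrt{1+8t^2}+(t+2\|b\|)R^{-1/2}\right).$$
By (4), it follows that $\omega(b)+t\gamma\le d\sqrt{1+8t^2}$. Taking the supremum over $b$ gives
$$t\gamma\le d\big(\sqrt{1+8t^2}-1\big)\le4dt^2 .$$
Letting $t\to0$ proves (6).

**Step 2: gluing two almost optimal observables.** Pass to a subnet that realizes the lower limit in the theorem and along which $m(\varphi_i)\to\ell\in[0,\infty]$. Since $\mathrm{mk}(\varphi_i,\varphi)\le m(\varphi_i)+d$, the lower limit is infinite if $\ell=\infty$. So we may assume that $\ell<\infty$ and, after passing to a further subnet, that $\mathrm{mk}(\varphi_i,\varphi)\to\beta<\infty$. We must show that $\ell^2\ge d^2+\beta^2/2$.

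Fix $s,t\ge0$ and $\varepsilon>0$. Choose $b$ with $L(b)\le1$ and $\omega(b)\ge d-\varepsilon$. By (4) and (6), there is $R>1$ such that
$$\frac{t}{2\log R}+\frac{2s\|b\|}{R}\le\varepsilon$$
and, for all $r\ge R$ and $a\in\mathcal C$,
$$\omega(p_rbp_r)\ge d-2\varepsilon,\qquad|\omega(a-\tau_r)|\le\varepsilon.\tag{7}$$

Choose $a_i\in\mathcal C$ with $(\varphi_i-\varphi)(a_i)\ge\mathrm{mk}(\varphi_i,\varphi)-\varepsilon$. Form $p_r,q_r,\tau_r$ from $a_i$, and put $Y=\delta(a_i)$. Let $\mathbb E$ denote integration over $r\in[R,R^2]$ against the probability measure $dr/(r\log R)$. Define elements of $\mathcal A_{sa}$ by
$$w_i=\mathbb E\,(s\,p_rbp_r-t\,\tau_r),\qquad c_i=ta_i+w_i .$$
By (3) and (5), $\delta(c_i)$ is within $2s\|b\|/R$ of
$$\mathbb E\big(p_r(s\delta(b))p_r+tY-p_r(tY)p_r\big)+t\,\mathbb E(q_rYq_r).$$

By Lemma 2, the first term has norm at most $\sqrt{s^2+2t^2}$. For the second term, note that $-q_r^2\le q_rYq_r\le q_r^2$ and that
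$$\int_0^\infty\Big(\frac{rx}{r^2+x^2}\Big)^2\frac{dr}r\le\frac12\qquad(x\in\mathbb R).$$
So the second term has norm at most $t/(2\log R)$. Altogether,
$$L(c_i)\le\sqrt{s^2+2t^2}+\varepsilon.\tag{8}$$

The bounds $\|w_i\|\le s\|b\|+tR^2/2$ and $L(w_i)\le L(c_i)+t$ are uniform in $i$. Convergence in bl thus gives $(\varphi_i-\varphi)(w_i)\to0$. By (7), $\omega(c_i)\ge s(d-2\varepsilon)-t\varepsilon$. Now
$$m(\varphi_i)L(c_i)\ge(\varphi_i-\mu)(c_i)=\omega(c_i)+t(\varphi_i-\varphi)(a_i)+(\varphi_i-\varphi)(w_i).$$
Using (8) and passing to the limit, we obtain
$$\ell\big(\sqrt{s^2+2t^2}+\varepsilon\big)\ge s(d-2\varepsilon)+t(\beta-2\varepsilon).$$
Let $\varepsilon\to0$ and take $s=d$, $t=\beta/2$. This gives $\ell\sqrt{d^2+\beta^2/2}\ge d^2+\beta^2/2$, as required. ∎

## 4. Proof of Theorem B, and applications

*Proof of Theorem B.* (a) Convergence in mk implies weak\* convergence, and $|m(\varphi_i)-m(\varphi)|\le\mathrm{mk}(\varphi_i,\varphi)$. Conversely, weak\* convergence gives bl-convergence by Lemma 1(a). If also $m(\varphi_i)\to m(\varphi)$, Theorem A forces $\mathrm{mk}(\varphi_i,\varphi)\to0$.

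(b) The equivalence follows from (a). Each $m_N$ is weak\* continuous by Lemma 1(a). Hence $m$ is weak\* continuous on any set where $m_N\to m$ uniformly.

(c) A weak\* compact Dobrushin set is mk-compact by (b). Conversely, an mk-compact set is weak\* compact. On it the mk-continuous functions $m_N$ increase to the mk-continuous function $m$, and Dini's theorem makes the convergence uniform. ∎

Both (C) and concentration follow from a one-sided compactness condition.

**Proposition 3.** Let $L$ be differential. Suppose that $Bx$ is totally bounded for every $x\in A$, and that $P_\nu$ is weak\* dense for some state $\nu$. Then (C) holds and every state is concentrated. So Theorem B describes the mk-topology on every finite-distance component of $S(A)$.

*Proof.* Condition (C) is clear. Let $\mu$ be any state. We claim that $\inf_{L(a)\le1}|\mu(e^{ita})|\to1$ as $t\to0$. Otherwise there are unitaries $u_n=e^{it_na_n}$ with $L(a_n)\le1$, $|t_n|\le1$, $t_n\to0$ and $\mu(u_n)\to\lambda$, where $|\lambda|<1$.

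By (2), the real and imaginary parts of $u_n$ lie in $B$, and their seminorms tend to $0$. Hence $(\varphi-\psi)(u_n)\to0$ for $\varphi,\psi\in P_\nu$. By Lemma 1(a), $P_\nu$ is bl-dense, so the same holds for all states.

Thus $u_n\to\lambda$ weakly in the GNS representation of $\mu$. Its cyclic vector $\xi$ lies in $\overline{A\xi}$, so $\{u_n\xi\}$ is totally bounded. Therefore $u_n\xi\to\lambda\xi$ in norm, which contradicts $|\lambda|<1$.

Let $X,X'$ be independent random variables with the distribution of $a$ in $\mu$. The characteristic function of $X-X'$ is $|\mu(e^{ita})|^2$. By the claim, these functions are equicontinuous at $0$, so the variables $X-X'$ form a tight family. If $c(a)$ is a median of $X$, then $\Pr(|X-c(a)|>r)\le2\Pr(|X-X'|>r)$. So $\mu$ is concentrated. ∎

**Corollary 4 (Moyal plane).** Let $\rho_n,\rho$ be density matrices at finite Connes distance from the vacuum $\mu$ of the Moyal plane. Then $\mathrm{mk}(\rho_n,\rho)\to0$ if and only if $\|\rho_n-\rho\|_1\to0$ and $\mathrm{mk}(\rho_n,\mu)\to\mathrm{mk}(\rho,\mu)$.

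*Proof.* Here $A=\mathcal K(\ell^2(\mathbb N))$. On self-adjoint rapidly decreasing matrices, $L(a)$ is a constant multiple of $\|[z,a]\|$, where $z$ is the annihilation operator [CDMW]. Condition (C) holds because $A$ has an approximate unit of finite-rank projections.

The vacuum vector $\xi$ satisfies $z\xi=0$, and $\|z\eta\|\ge\|\eta\|$ for $\eta\perp\xi$. So
$$\|(a-\mu(a))\xi\|\le\|za\xi\|=\|[z,a]\xi\| .$$
Thus the variances are bounded and $\mu$ is concentrated. Apply Theorem B(a), together with the standard fact that weak\* and trace-norm convergence agree for density matrices. ∎

## 5. Proof of Theorem C

### Part (i)

We use three elementary facts from [L13, §2]. The set $S(A|K)$ is tame, it is weak\* compact, and $\|\chi_Ka\chi_K\|=\sup_{\varphi\in S(A|K)}|\varphi(a)|$ for self-adjoint $a$.

(1)⇒(3) follows from Lemma 1(b) and Theorem B(b).

(3)⇒(1). Dobrushin sets are mk-bounded, because $m_N\le2N$. Hence the topography is regular, and the definition of a QLCMS is met.

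(1)⇒(2). By Lemma 1(b), (C) holds and each $S(A|K)$ is a Dobrushin set. Apply Theorem B(b).

(2)⇒(1). By Theorem B(b), $S(A|K)$ is mk-compact. The elements of $\mathfrak L(\mu)$ define 1-Lipschitz functions on it, bounded by the maximum of $m$. By Arzelà–Ascoli, $\chi_K\mathfrak L(\mu)\chi_K$ is totally bounded. Apply the theorem of [L13]. ∎

### Part (ii)

Extend mk and $m$ to $S(\tilde A)$ by the same formulas. We need a noncommutative substitute for Strassen's coupling theorem [S].

**Lemma 5.** Let $\varphi,\psi\in S(\tilde A)$, $r\ge0$ and $\eta>0$. Suppose that $(\varphi-\psi)(b)\le rL(b)+\eta\|b\|$ for all $b\in\mathcal A_{sa}$. Then some $\rho\in S(\tilde A)$ satisfies $\mathrm{mk}(\rho,\psi)\le r$ and $\|\rho-\varphi\|\le4\sqrt\eta$.

*Proof.* For $\rho\in S(\tilde A)$, $0\le x\le1$ in $\tilde A$, and $a\in\mathcal A_{sa}$, put
$$G(\rho;x,a)=(\varphi-\rho)(x)+(\rho-\psi)(a)-rL(a).$$
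Fix $(x,a)$. Adding a scalar to $a$ does not change $G$, so assume that the spectrum of $a-x$ has minimum $0$. Then $a\ge x\ge0$ and $\min_\rho G=\varphi(x)-\psi(a)-rL(a)$.

Put $\kappa=\sqrt\eta$ and $b=a(1+\kappa a)^{-1}$. The function $u\mapsto u/(1+\kappa u)$ is operator monotone, so
$$x-\kappa\le x(1+\kappa x)^{-1}\le b\le a .$$
Also $\|b\|\le1/\kappa$. Since $\delta(b)=(1+\kappa a)^{-1}\delta(a)(1+\kappa a)^{-1}$, we have $L(b)\le L(a)$. Hence
$$\min_\rho G\le\kappa+(\varphi-\psi)(b)-rL(a)\le\kappa+\eta/\kappa=2\sqrt\eta .$$

The function $G$ is affine and continuous in $\rho$, which ranges over a compact convex set, and it is concave in $(x,a)$. By Fan's minimax theorem [F], a single $\rho$ satisfies $G(\rho;x,a)\le2\sqrt\eta$ for all $(x,a)$. Taking $a=0$ gives $\frac12\|\varphi-\rho\|\le2\sqrt\eta$. Taking $x=0$ and scaling $a$ gives $\mathrm{mk}(\rho,\psi)\le r$. ∎

Now assume that $(A,L)$ is proper. If $\rho\in S(\tilde A)$ and $m(\rho)<\infty$, then $\rho(e_k)\ge\mu(e_k)-m(\rho)L(e_k)\to1$, so $\rho\in S(A)$. In particular, each ball $\{m\le r\}$ is a weak\* compact metrizable subset of $S(A)$.

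(1)⇒(2). The metrization statement is Theorem B(b). Let $\mathscr K$ be weak\* compact and let $\eta>0$. By Lemma 1(a) and density, there is a finite $F\subseteq P_\mu$ such that each $\varphi\in\mathscr K$ has $\mathrm{bl}(\varphi,\psi)<\eta$ for some $\psi\in F$. Lemma 5 with $r=\eta$ gives $\rho$ with $\|\rho-\varphi\|\le4\sqrt\eta$ and $m(\rho)\le\eta+\max_Fm$.

(2)⇒(3). For $\lambda>0$ define
$$\mathscr U_\lambda=\{\varphi\in S(A):\ m(\varphi)\le m(\rho)+\lambda\|\varphi-\rho\|\ \text{ for all }\rho\in S(\tilde A)\}.$$
These sets replace the local states. Taking $\rho=\mu$ shows that $m\le2\lambda$ on $\mathscr U_\lambda$. For $\varphi\in\mathscr U_\lambda$ and $b\in\mathcal A_{sa}$,
$$(\varphi-\mu)(b)\le m_N(\varphi)\max\{L(b),\|b\|/N\}\le m_N(\varphi)L(b)+(2\lambda/N)\|b\|.$$
Lemma 5 gives $\rho$ with $m(\rho)\le m_N(\varphi)$ and $\|\rho-\varphi\|\le4\sqrt{2\lambda/N}$. Therefore $m-m_N\le4\lambda\sqrt{2\lambda/N}$ on $\mathscr U_\lambda$, which is thus a Dobrushin set.

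Every sequence in $\mathscr U_\lambda$ has a subsequence converging weak\* to some $\varphi\in P_\mu$. The set $\mathscr U_\lambda\cup\{\varphi\}$ is still a Dobrushin set, so this subsequence converges in mk. Hence $\mathscr U_\lambda$ has mk-compact closure in $P_\mu$.

Let $m(\varphi_0)\le r$. The lower semicontinuous function $\varphi\mapsto m(\varphi)+\lambda\|\varphi-\varphi_0\|$ attains its minimum on $S(\tilde A)$. By the triangle inequality, a minimizer $\varphi$ lies in $\mathscr U_\lambda$, and it satisfies $\|\varphi-\varphi_0\|\le r/\lambda$. So every mk-bounded subset of $P_\mu$ is approximable by the sets $\mathscr U_\lambda$, and (3) follows.

(3)⇒(1). Applying (3) to singletons shows that $P_\mu$ is dense. Since $\mathrm{bl}(\varphi,\psi)\le\|\varphi-\psi\|$, every weak\* compact set of states is bl-totally bounded.

Let $\varphi_n\to\varphi$ weak\* in $S(A)$. Every subsequence then has a bl-Cauchy subsequence, which converges to $\varphi$ in bl by lower semicontinuity. As $A$ is separable, bl induces the weak\* topology. By [L07], (C) holds. ∎

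## 6. Proof of Theorem D

### The constant 1/2 is optimal

Let $X=\{x_n:n\ge0\}\sqcup\{y_n:n\ge0\}$, $A=c_0(X)$ and $\varepsilon_n=2^{-n}$. Let $D$ be the bounded symmetric matrix on $\ell^2(X)$ whose nonzero entries, up to symmetry, are
$$D(x_0,y_0)=1,\qquad D(x_n,y_0)=\varepsilon_n,\qquad D(x_0,y_n)=-\varepsilon_n\quad(n\ge1).$$
For real $f$, the seminorm $L(f)=\|[D,f]\|$ is the norm of the matrix $T$ with entries
$$T_{00}=f(x_0)-f(y_0),\quad T_{n0}=\varepsilon_n(f(x_n)-f(y_0)),\quad T_{0n}=\varepsilon_n(f(y_n)-f(x_0)),$$
and all other entries zero.

Take the character $\mu=\mathrm{ev}_{y_0}$ and the state $\varphi=\mathrm{ev}_{x_0}$. Then $m(\varphi)\le1$. The indicator of $\{x_0,y_1,\dots,y_N\}$ has seminorm at most $1+2^{-N}$, so $m(\varphi)=1$.

For $0<\kappa\le1$ put
$$\varphi_n=(1-2\kappa\varepsilon_n)\varphi+\kappa\varepsilon_n(\mathrm{ev}_{x_n}+\mathrm{ev}_{y_n}).$$
Then $\varphi_n\to\varphi$ in norm. Let $\zeta$ be the vector with entry $1$ at position $0$, entry $\kappa$ at position $n$, and zeros elsewhere. We have
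$$(\varphi_n-\mu)(f)=T_{00}+\kappa(T_{n0}+T_{0n})-\kappa\varepsilon_nT_{00}=\langle T\zeta,\zeta\rangle-\kappa\varepsilon_nT_{00}.$$
So $m(\varphi_n)\le1+\kappa^2+\kappa\varepsilon_n$. The function $\varepsilon_n^{-1}1_{\{x_n,y_n\}}$ has seminorm $1$, so $\mathrm{mk}(\varphi_n,\varphi)\ge2\kappa$.

If Theorem A held with a constant $c>0$ in place of $\frac12$, we would get $(1+\kappa^2)^2-4c\kappa^2\ge1$. Letting $\kappa\to0$ gives $c\le\frac12$. ∎

### A space with no regular topography

We use subspaces in which every vector is nearly flat, but whose dimension prevents any nearby subspace from being flat. The use of delocalized subspaces was suggested by Ozawa's work on quasi-local algebras [O].

For $n\ge1$ put $k_n=2n^4$ and choose an odd prime $d_n\ge2n^{24}$. In $\ell^2(\mathbb Z/d_n)$ consider the vectors
$$x\mapsto d_n^{-1/2}e^{2\pi i(jx^2+lx)/d_n},\qquad0\le j<k_n,\quad l\in\mathbb Z/d_n .$$
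For fixed $j$ they form an orthonormal basis. By Gauss sums, vectors with different $j$ have inner product of modulus $d_n^{-1/2}$ [WF].

Their Gram matrix divided by $k_n$ is therefore a projection $p_n$ of rank $d_n$ on $H_n=\mathbb C^{k_nd_n}$. Its diagonal entries are $1/k_n$, and its other entries have modulus at most $1/(k_n\sqrt{d_n})$. So for any set $S$ of at most $n^{12}$ coordinates,
$$\|1_Sp_n\|^2=\|1_Sp_n1_S\|\le2/k_n=n^{-4}.$$
Define
$$V_n=\{\xi\in H_n:\ \|\xi\|\le1,\ \ \|(1-p_n)\xi\|\le n^{-2},\ \ \|\xi\|_\infty\le n^{-6}\}.$$
A unit vector has at most $n^{12}$ coordinates of modulus greater than $n^{-6}$. Deleting them shows:
$$\text{every unit vector of }p_nH_n\text{ is within }n^{-2}\text{ of }V_n.\tag{9}$$

Inside $\prod_n\mathcal B(H_n)$, let $J$ be the $c_0$-sum, $p=(p_n)$ and $A=\mathbb Cp+J$. Let $\mu$ be the character with $\mu(p)=1$ and $\mu(J)=0$. For self-adjoint $a\in\tilde A$ put
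$$L(a)=\sup_n\ \sup_{\xi\in V_n}\ n\,\|(a_n-\mu(a))\xi\| .$$
This seminorm is differential. Indeed, represent $a$ by $a_n\oplus\mu(a)$ on $H_n\oplus\mathbb C$, and take the direct sum over all $(n,\xi)$ of the commutators with $n\begin{pmatrix}0&\xi\\ \xi^*&0\end{pmatrix}$.

*The hypotheses hold.* The seminorm is finite on $p$ and on finitely supported elements, so its domain is dense. The state $\mu$ is a character, hence concentrated.

The set $V_n$ contains the ball of radius $n^{-6}$, so $\|a_n-\mu(a)\|\le n^5L(a)$. It follows that $\ker L=\mathbb R1$. It also follows that $P_\mu$ contains all finite convex combinations of $\mu$ and states of the blocks, and these are norm dense in $S(A)$.

The projections $e_k=(1,\dots,1,p_{k+1},p_{k+2},\dots)$ form an approximate unit with $L(e_k)\le1/(k+1)$. So $(A,L)$ is proper.

For $a\in B$, (9) gives $\|(a_n-\mu(a))p_n\|\le n^{-1}+2n^{-2}$. The blocks are finite-dimensional, so each $Be_k$ is totally bounded. Hence (C) holds.

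*No topography is regular.* Let $\mathfrak M$ be a topography. Choose $f\in\mathfrak M_+$ with compact support $K$ and $\|fp-p\|<1$. Then $f_n$ is injective on $p_nH_n$, so its range projection $Q_n$ has rank at least $d_n$. Since $\chi_Kf=f$, every unit vector in $Q_nH_n$ defines a state in $S(A|K)$.

Taking the trace of $Q_n$, we find a coordinate vector $u$ with $\|Q_nu\|^2\ge1/k_n$. Let $\xi=Q_nu/\|Q_nu\|$. Since $d_n\ge2$, there is also a unit vector $\zeta\in Q_nH_n$ orthogonal to $u$. The projection $E\in J$ onto $\mathbb Cu$ satisfies
$$L(E)\le n^{-5},\qquad\langle E\xi,\xi\rangle\ge1/k_n,\qquad\langle E\zeta,\zeta\rangle=0 .$$
So $S(A|K)$ has mk-diameter at least $n^5/k_n=n/2$, for every $n$. ∎

### Neither standing hypothesis can be dropped

In each example below, $\varphi_n\to\varphi$ in norm and $m(\varphi_n)\to m(\varphi)<\infty$, but $\mathrm{mk}(\varphi_n,\varphi)\not\to0$. By Lemma 1 and Dini's theorem, $\{\varphi_n\}\cup\{\varphi\}$ is then a weak\* compact Dobrushin set. So all three parts of Theorem B fail.

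*A Leibniz seminorm.* On $A=c_0(\{0,1,2,\dots\})$ let
$$L(f)=\sum_{n\ge1}2^{-n}|f(n)-f(0)|,\qquad\mu=\mathrm{ev}_0 .$$
This seminorm is continuous and Leibniz, and $\mu$ is concentrated. Since $|f(n)-f(0)|\le2^nL(f)$, the triple $(A,L,A)$ is a QLCMS by [L13]. By $\ell^1$–$\ell^\infty$ duality,
$$\mathrm{mk}(\varphi,\psi)=\sup_{n\ge1}2^n|\varphi(\{n\})-\psi(\{n\})| .$$
Take $\varphi=\mathrm{ev}_1$ and $\varphi_n=(1-2^{-n})\mathrm{ev}_1+2^{-n}\mathrm{ev}_n$ for $n\ge2$. Then $m(\varphi_n)\to2=m(\varphi)$, while $\mathrm{mk}(\varphi_n,\varphi)=1$.

*A differential seminorm without concentration.* Let $H=\bigotimes_{n\ge1}\mathbb C^2$, with reference vector $\xi=\bigotimes_n(1,0)$ and Pauli operators $X_n,Y_n,Z_n$. Let $A=\mathcal K(H)$, and let $\mu$ be the vector state of $\xi$. Put $u_1=X_1$ and $u_n=X_1e^{iX_n/n}$ for $n\ge2$, and define
$$L(a)=\sup_n\max\big\{\|[u_n,a]\|,\ n^{-1}\|[X_n,a]\|,\ n^{-1}\|[Z_n,a]\|\big\}.$$
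This is differential: replace each operator $T$ by $\begin{pmatrix}0&T\\T^*&0\end{pmatrix}$ and take the direct sum. Its kernel is $\mathbb R1$, because the Pauli operators act irreducibly.

Let $\Pi_n$ be the projection onto the $2^n$-dimensional space spanned by the vectors $u\xi$, where $u$ is a unitary on the first $n$ factors. Every unit vector of this space has the form $u\xi$. Expanding $u$ in Pauli words gives $\|[u,a]\|\le C_nL(a)$, with $C_n$ independent of $u$. So $\Pi_n\mathfrak L(\mu)\Pi_n$ is bounded, hence totally bounded. By [L13], the compact operators that are diagonal in the product basis form a topography that makes this a QLCMS, with $\mu$ local.

Let $\varphi_n$ be the vector state of $u_n\xi$, and let $\varphi=\varphi_1$. Then $\varphi_n\to\varphi$ in norm, and $m(\varphi_n)\le1$. The projection $b$ onto $\mathbb Cu_1\xi$ has $L(b)\le1$, $\varphi(b)=1$ and $\mu(b)=0$. Hence $m(\varphi_n)\to1=m(\varphi)$.

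For $n\ge2$, the element $a_n=nY_n\Pi_n$ has norm $n$ and commutes with $X_k,Z_k,u_k$ for $k<n$. For $k\ge n$, each term in the definition of $L(a_n)$ is at most $2n/k$. So $L(a_n)\le2$. Since $\varphi(a_n)=0$ and $\varphi_n(a_n)=n\sin(2/n)$, we get $\liminf\mathrm{mk}(\varphi_n,\varphi)\ge1$. ∎
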